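\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Widder theory for filtration equations]{Uniqueness and initial traces of nonnegative solutions to general filtration equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonnegative, locally bounded solution to $\partial_t u=\Delta\varphi(u)$ in a strip is determined by its initial trace, whatever its growth, if $s\varphi'(s)/\varphi(s)$ is bounded for large $s$. If the lower limit of this quotient exceeds $(n-2)_+/n$, we characterize the initial traces by one condition on the pressure and determine the lifespan up to a constant factor. The diffusion need not be slow, linear or fast. We also show that uniqueness fails for a smooth increasing $\varphi$ of polynomial growth.
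\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with nonnegative solutions to the filtration equation
\begin{equation}\label{eq:pde}
\partial_t u-\Delta\varphi(u)=0\quad\text{in }\R^n_T:=\R^n\times(0,T),
\end{equation}
where $n\ge1$ and $\varphi\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $\varphi(0)=0$ and $\varphi\not\equiv0$. General references are \cite{DasK,Vaz}. A Widder theory for \eqref{eq:pde} answers three questions, with no assumption on $u$ as $|x|\to\infty$. Does every nonnegative solution have an initial trace? Does the trace determine the solution? Which measures are traces?

For the heat equation the answers are due to Widder \cite{Wid}; see \cite{Aro} for general linear equations. The admissible measures grow at most like $\exp(C|x|^2)$. For $\varphi(s)=s^m$ with $m>1$, the theory was established by Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, and Dahlberg and Kenig \cite{DK1}. Here the admissible growth is $|x|^{2/(m-1)}$ on average. For $m<1$, Herrero and Pierre \cite{HP} found that no growth condition is needed. The one-phase Stefan problem was treated in \cite{AK,Kor}, and the porous medium equation with a rough weight recently in \cite{GMPS}.

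For general $\varphi$, uniqueness is classical for bounded integrable solutions \cite{BC} and for finite measures as data \cite{Pie}. Without such restrictions, the closest results are those of Dahlberg and Kenig \cite{DK2,DK3}, see also \cite{DasK}. They assume that $s\varphi'(s)/\varphi(s)$ lies between two positive constants and that, for large $s$, it stays either above $1+a$ or in $[\frac{n-2}{n}+a,1-a]$ for some $a>0$. This excludes nonlinearities such as $s\log s$ and $s/\log s$, and all those that alternate between slow and fast diffusion.

For uniqueness we only assume that
\begin{equation}\label{eq:H}
\lim_{\lambda\downarrow1}\,\limsup_{s\to\infty}\frac{\varphi(\lambda s)}{\varphi(s)}=1.
\end{equation}
This holds if $\varphi$ is concave, if it is regularly varying, or if it is locally Lipschitz with $s\varphi'(s)\le C\varphi(s)$ for large $s$. Our main result reads as follows.

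\begin{theorem}\label{thm:unique}
Suppose that $\varphi$ satisfies \eqref{eq:H}. Then every solution to \eqref{eq:pde} in the sense of Definition~\ref{def:sol} has an initial trace, which is a nonnegative Radon measure on $\R^n$. Two solutions in $\R^n_T$ with the same initial trace coincide.
\end{theorem}

To describe the traces, we introduce the pressure and the growth rate of a measure,
$$
P(s):=\int_1^{\max\{s,1\}}\frac{\mathrm d\varphi(r)}{r},
\qquad
\G(\mu):=\limsup_{R\to\infty}\frac1{R^2}\,P\Big(\frac{\mu(B_R)}{R^n}\Big).
$$
We now require that $\varphi$ is positive and locally Lipschitz on some interval $[s_o,\infty)$, and that
\begin{equation}\label{eq:two-sided}
\frac{(n-2)_+}{n}<m_1\le\frac{s\varphi'(s)}{\varphi(s)}\le m_2<\infty\quad\text{for a.e. }s\ge s_o.
\end{equation}

\begin{theorem}\label{thm:traces}
Suppose that $\varphi$ satisfies \eqref{eq:two-sided}. A nonnegative Radon measure $\mu$ is the initial trace of a solution in some strip $\R^n_T$ if and only if $\G(\mu)<\infty$. Moreover, there exists $c=c(n,m_1,m_2)$ such that the maximal existence time $T^*$ of this solution satisfies
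$$
\frac1{c\,\G(\mu)}\le T^*\le\frac{c}{\G(\mu)}.
$$
In particular, the solution is global if and only if $\G(\mu)=0$.
\end{theorem}

For example, let $\varphi(s)=s(\log s)^b$ for large $s$. If $b>-1$, the condition says that $\mu(B_R)\le\exp(CR^{2/(b+1)})$ for large $R$. If $b=-1$, it says that $\mu(B_R)\le\exp\exp(CR^2)$. If $b<-1$, every measure is admissible.

Theorem~\ref{thm:unique} does not extend to all nonlinearities, even under a polynomial bound.

\begin{theorem}\label{thm:example}
There exists $\varphi\in C^\infty([0,\infty))$ with $\varphi(0)=0$, $\varphi'>0$ and $\varphi(s)\le3s^5$ for large $s$, such that for some $T>0$ equation \eqref{eq:pde} has two different smooth nonnegative solutions with the same locally bounded initial datum.
\end{theorem}

\subsection{Strategy}
We work with the time primitive $Z=\int_0^t\varphi(u)$, as in the Baiocchi--Duvaut transformation \cite{Duv} and in Pierre's uniqueness proof \cite{Pie}. From the latter we also take the shift in time that deals with measure data.

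The difference of two primitives diffuses at a rate which depends on the solutions themselves, and for oscillating $\varphi$ this rate is too large for a direct argument. We therefore run one solution faster by a factor $1+\eps$. The difference $W$ then satisfies a closed inequality, essentially $\partial_tW\le K\varphi(\Delta W)$. Perturbations by a factor close to one are familiar from the theory of viscosity solutions, see e.g.\ \cite{DL}. A barrier shows that $W\le0$, provided that the pressure corresponding to $W$ grows at most quadratically.

This growth has to be deduced from nonnegativity. A chain of annuli, in the spirit of Moser's chaining argument \cite{Mos}, bounds the \emph{minimum} of $Z$ on distant large balls. No such bound is available for its maximum under \eqref{eq:H} alone. We overcome this by Aleksandrov reflections, which were applied to the porous medium equation in \cite{AC}. Here they serve to bound $W$ by finitely many minima of $Z$.

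The same chain and the same barrier give the two halves of Theorem~\ref{thm:traces}. In Theorem~\ref{thm:example}, the initial datum consists of plateaus separated by empty gaps. The gaps insulate the plateaus in one solution. In the other they are crossed one after another, starting from infinity.

\subsection{On the notion of solution}
We use distributional solutions that are locally bounded for positive times. This class contains the continuous solutions of \cite{AC,DK1,DK2,DK3} and allows the jumps that occur when $\varphi$ has flat parts. We make no claim about solutions that are not locally bounded.

\subsection{Novelty and significance}
To our knowledge, these are the first results of Widder type that do not require the diffusion to be slow, linear or fast. Theorem~\ref{thm:unique} needs no lower bound on the growth of $\varphi$, and nothing beyond continuity and monotonicity on bounded intervals. Theorem~\ref{thm:traces} contains the growth conditions of Widder, Aronson--Caffarelli and Dahlberg--Kenig as instances of one criterion. The role of quadratic growth of the pressure was already recognized by Kalashnikov for pointwise bounded data in one dimension, see the survey \cite{Kal}.

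The lower bound in \eqref{eq:two-sided} cannot be removed from Theorem~\ref{thm:traces}, since Dirac masses are not traces for $\varphi(s)=s^m$ with $m\le(n-2)/n$, see \cite{BF}. We are not aware of an earlier example as in Theorem~\ref{thm:example}. We do not claim that \eqref{eq:H} is necessary for uniqueness.

\section{Definition and some properties of solutions}

\subsection{Notation}
We set $\varphi(s)=0$ for $s<0$. By Appendix~\ref{app}, under \eqref{eq:H} we may and do assume that
\begin{equation}\label{eq:doubling}
\varphi(1)=1\quad\text{and}\quad\varphi(2s)\le D\varphi(s)\ \text{ for }s\ge1,
\end{equation}
with some $D\ge2$. Under \eqref{eq:two-sided} we also assume that $s_o=1$, $m_1<1<m_2$ and $D=2^{m_2}$, so that
\begin{equation}\label{eq:powers}
\lambda^{m_1}\varphi(s)\le\varphi(\lambda s)\le\lambda^{m_2}\varphi(s)\quad\text{for }\lambda,s\ge1.
\end{equation}
These conventions are in force until the end of Section~\ref{sec:traces}. We define
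$$
\varphi_o(s):=s_+^2\ \text{ for }s\le1,\qquad\varphi_o(s):=\varphi(s)\ \text{ for }s\ge1.
$$
Then $|\varphi-\varphi_o|\le1$ and $\varphi_o(2s)\le4D\varphi_o(s)$ on $\R$. For $s\ge1$ we have $\varphi(s)/s\le P(s)+1$, and hence
\begin{equation}\label{eq:P-doubling}
P(2s)\le P(s)+\varphi(2s)/s\le(D+1)(P(s)+1).
\end{equation}
Constants $c$ depend only on $n,D,m_1,m_2$ unless indicated otherwise. Constants $C$ may also depend on the solution or the datum.

For an open set $Q\subset\R^{n+1}$, let $\W(Q)$ be the class of $V\in L^\infty_{\rm loc}(Q)$ with $\partial_tV,\Delta V\in L^\infty_{\rm loc}(Q)$. By interior estimates for the heat operator, such functions belong to $W^{2,1}_{q,\rm loc}(Q)$ for all $q<\infty$. We always use their continuous representatives.

\subsection{Definition of solutions}
\begin{definition}\label{def:sol}
A solution is a nonnegative function $u\in L^\infty_{\rm loc}(\R^n_T)$ that satisfies \eqref{eq:pde} in the sense of distributions. It has initial trace $\mu$ if $\int u(t)\zeta\d x\to\int\zeta\d\mu$ as $t\downarrow0$ for every $\zeta\in C_c(\R^n)$.
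\end{definition}

Here $t\mapsto u(t)$ is the weakly continuous representative provided by the equation. For $0<\sigma\le t<T$ we define
$$
Z_\sigma(x,t):=\int_\sigma^t\varphi(u(x,t'))\d t'.
$$
This function is of class $\W$, nonnegative and nondecreasing in $t$, and $\Delta Z_\sigma(t)=u(t)-u(\sigma)$. Thus
\begin{equation}\label{eq:Z}
\partial_tZ_\sigma=\varphi\big(\Delta Z_\sigma+u(\sigma)\big)\ge\varphi(\Delta Z_\sigma)\quad\text{a.e.}
\end{equation}

\subsection{A comparison principle}
We use the Aleksandrov--Krylov maximum principle \cite[Chapter VII]{Lie} in the following form. If $V\in W^{2,1}_{n+1}$ is continuous on a closed cylinder and $\partial_tV\le a\Delta V$ a.e., with $a$ measurable and bounded between positive constants, then $V$ attains its maximum on the parabolic boundary.

\begin{lemma}\label{lem:nomax}
Let $V$ be of class $\W$ near $(x_o,t_o)$ and let $\eta>0$. Suppose that at almost every point $\Delta V\ge\eta$ or $\partial_tV\le-\eta$. Then $V(x_o,t_o)$ is not the maximum of $V$ over any cylinder $B_r(x_o)\times(t_o-r,t_o]$.
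\end{lemma}

\begin{proof}
We may take $r$ small, so that $|\partial_tV|+|\Delta V|\le M$ near the cylinder for some $M\ge\eta$. Put $a=2M/\eta$ where $\Delta V\ge\eta$, and $a=\eta/(2M)$ elsewhere. Then $\partial_tV-a\Delta V\le-\eta/2$. For small $\theta>0$, the function $V-\theta(|x-x_o|^2+t_o-t)$ is therefore a subsolution. It cannot have a strict maximum at $(x_o,t_o)$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $Q=\Omega\times(t_1,t_2)$ be bounded, let $V_1,V_2\in\W(Q)\cap C(\overline Q)$, and let $\Phi(x,d)$ be nondecreasing in $d$. If $\partial_tV_1\le\Phi(x,\Delta V_1)$ and $\partial_tV_2\ge\Phi(x,\Delta V_2)$ a.e., then $V_1-V_2$ attains its maximum on the parabolic boundary of $Q$.
\end{lemma}

\begin{proof}
At almost every point, $\Delta(V_1-V_2)\ge0$ or $\partial_t(V_1-V_2)\le0$. Apply Lemma~\ref{lem:nomax} to $V_1-V_2+\eta(|x|^2-t)$ for $t\le t_2-\eta$, and let $\eta\downarrow0$.
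\end{proof}

\subsection{Existence of the initial trace}
The following inequality is the only place where we need more from \eqref{eq:H} than \eqref{eq:doubling}.

\begin{lemma}\label{lem:difference}
Assume \eqref{eq:H}. For every $\eps\in(0,1]$ there exists $K\ge1$ such that
$$
\varphi(a)-(1+\eps)\varphi(b)\le\eps+K\varphi_o(a-b)\quad\text{for all }a,b\ge0.
$$
\end{lemma}

\begin{proof}
We use \eqref{eq:H} for large $b$ and uniform continuity for bounded $b$. This gives $\delta\in(0,1)$ such that the left-hand side is at most $\eps$ whenever $d:=a-b\le\delta(1+b)$. Otherwise $\max\{a,1\}\le2d/\delta$, and so $\varphi(a)\le\varphi_o(2d/\delta)\le K\varphi_o(d)$.
\end{proof}

\begin{proposition}\label{prop:trace}
Assume \eqref{eq:H} and let $u$ be a solution. Then $Z(\cdot,t):=\int_0^t\varphi(u)\d t'$ belongs to $L^1_{\rm loc}(\R^n)$ for $t<T$. Moreover, $u$ has an initial trace $\mu$, and $\Delta Z(t)=u(t)-\mu$.
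\end{proposition}

\begin{proof}
Fix $t_1<T/3$. The functions $Y_\sigma:=Z_\sigma(\cdot,t_1)$ increase as $\sigma\downarrow0$ and satisfy $\Delta Y_\sigma\le u(t_1)$. In each ball they are superharmonic up to a fixed continuous function. Hence either their limit is locally integrable, or they tend to $\infty$ locally uniformly.

Suppose the latter, and put $V(x,t):=-Z_t(x,2t+t_1)\le-Y_t(x)\le0$ for $0<t\le t_1$. Then
$$
\partial_tV=\varphi(u(t))-2\varphi(u(2t+t_1)),\qquad\Delta V=u(t)-u(2t+t_1).
$$
Lemma~\ref{lem:difference} with $\eps=1$ gives $\partial_tV\le1+K\varphi_o(\Delta V)$. Given $R>0$, choose $\sigma$ with $V(\cdot,\sigma)\le-R^2$ in $B_R$. We compare $V$ in $B_R\times(\sigma,t_1)$ with $|x|^2-R^2+Ct$, where $C=1+K\varphi_o(2n)$. This yields $V(0,t_1)\le-R^2+Ct_1$, which is impossible for large $R$.

Thus $Z(t)\in L^1_{\rm loc}$, and $u(\sigma)=u(t)-\Delta Z_\sigma(t)$ converges to $\mu:=u(t)-\Delta Z(t)$ in distributions. Since $u\ge0$, the limit is a nonnegative Radon measure and the convergence extends to test functions in $C_c(\R^n)$.
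\end{proof}

\section{Auxiliary results}

\subsection{Tools for upper bounds}
The following barrier vanishes at the origin and dominates any prescribed function whose pressure grows quadratically.

\begin{proposition}\label{prop:barrier}
Let $K\ge1$, and let $f\colon\R^n\to[0,\infty)$ be locally bounded with
$$
\limsup_{|x|\to\infty}|x|^{-2}P(f(x))<A<\infty.
$$
Then there exist $\tau=(c(n,D,K)A)^{-1}$ and a nonnegative $\Psi\in C^{1,1}_{\rm loc}(\R^n\times[0,\tau])$ with the following properties.
\begin{enumerate}
\item $\Psi(0,t)=0$, and $\Psi(x,t)\to\infty$ as $|x|\to\infty$, uniformly in $t$.
\item $\partial_t\Psi\ge K\varphi_o(\Delta\Psi)$ a.e.
\item $\min\{A\Psi,\partial_t\Psi\}\ge K\varphi(f(x))$ for all $t\in[0,\tau]$ and all $x$ outside some ball.
\end{enumerate}
\end{proposition}

\begin{proof}
We first replace $\varphi_o$ by a regular majorant whose pressure is unbounded. Choose $s_1\ge e$ and $s_{k+1}\ge s_k^2$ such that $f\le s_k$ in $\overline B_k$. Define the concave function
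$$
h(s):=\sum_{k\ge1}\frac{\min\{s,s_k\}}{\log s_k}.
$$
Then $h(1)\le2$, $\int_1^\infty h(s)s^{-2}\d s=\infty$ and $\int_1^{s_k}h(s)s^{-2}\d s\le2k+1$. Let $\varphi_1=\varphi+h$ on $[1,\infty)$ and $\varphi_1(s)=\varphi_1(1)s^2$ on $[0,1]$, and put
$$
\psi(s):=\int_s^{2s}\frac{\varphi_1(r)}r\d r,\qquad p(s):=\int_0^s\frac{\psi(r)}{r^2}\d r.
$$
Since $\varphi_1(2s)\le4D\varphi_1(s)$, the function $\psi$ is comparable to $\varphi_1$, and
\begin{equation}\label{eq:psi}
\varphi_o\le c\psi,\qquad0\le s\psi'(s)\le c\psi(s),\qquad\psi(s)\le c\,s\,p(s).
\end{equation}
The function $p$ is an increasing bijection of $[0,\infty)$. We denote its inverse by $S$. Integration by parts gives $\int_1^s\varphi(r)r^{-2}\d r\le P(s)+1$. Therefore $p(f(x))\le c(1+P(f(x))+|x|)$. For $A_1:=cA$ with a suitable $c$, we obtain
\begin{equation}\label{eq:Sf}
S\big(\tfrac12A_1|x|^2\big)\ge\max\{f(x),1\}\quad\text{for large }|x|.
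\end{equation}

With constants $B,\gamma>0$ to be chosen, let $\tau=1/\gamma$ and
$$
\Psi:=G(\xi),\qquad\xi:=A_1e^{\gamma t}|x|^2,\qquad G(\xi):=\frac B{A_1}\int_0^\xi\frac{\psi(S(r))}r\d r.
$$
Near zero, $S(r)$ and $\psi(S(r))$ are multiples of $r$ and $r^2$. Thus $\Psi$ has the stated regularity, and (1) is clear. Since $S'=S^2/\psi(S)$, we infer from \eqref{eq:psi} that
$$
G'(\xi)\le\frac{cB}{A_1}S(\xi),\qquad G''(\xi)\le\frac{cB}{A_1}\frac{S(\xi)}\xi.
$$
For $t\le\tau$ we have $|\nabla\xi|^2\le4eA_1\xi$ and $\Delta\xi\le2neA_1$. Consequently,
$$
\Delta\Psi\le cB\,S(\xi),\qquad
\partial_t\Psi=\frac{\gamma B}{A_1}\psi(S(\xi)),\qquad
\Psi\ge\frac{B\log2}{A_1}\psi\big(S(\xi/2)\big).
$$
We choose first $B=cK$ and then $\gamma=c(n,D,K)A_1$ sufficiently large. Then (2) follows from \eqref{eq:psi} and the doubling property of $\varphi_o$, and (3) follows from \eqref{eq:Sf}.
\end{proof}

\subsection{Tools for lower bounds}
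In this subsection $u$ is a solution and $\varphi$ is unbounded. For $l>0$ we define
$$
\beta(l):=\min\{s:\varphi(s)\ge l\},\qquad a(l):=\frac l{\beta(l)},\qquad\Pi(l):=\int_1^{\max\{l,1\}}\frac{\mathrm dr}{\beta(r)}.
$$
A change of variables shows that $\Pi(\varphi(s))=P(s)$. For $\lambda>1$ and $a_k:=a(\lambda^{-k}l)$, the integral of $1/\beta$ over $(\lambda^{-k}l,\lambda^{1-k}l)$ is at most $\lambda a_k$. Hence
\begin{equation}\label{eq:Pi-sum}
\Pi(l)\le\Pi(\lambda^{1-J}l)+\lambda\sum_{k=0}^{J-1}a_k\quad\text{for all integers }J\ge0.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\nu>(n-2)_+$. There exists $c_\nu\ge2$ with the following property. Let $L\ge2$, $\lambda=c_\nu L^\nu$, $l>0$ and $a_k=a(\lambda^{-k}l)$. Let $0<\rho_0<\dots<\rho_J$ satisfy
$$
\rho_{k+1}\le L\rho_k\quad\text{and}\quad4\lambda\sum_{k=0}^{J-1}\frac{(\rho_{k+1}-\rho_k)^2}{a_k}\le\tau.
$$
If $\sigma\le t_0<T-\tau$ and $Z_\sigma(\cdot,t_0)\ge l\tau$ in $B_{\rho_0}(y)$, then
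$$
Z_\sigma(\cdot,t_0+\tau)\ge\tfrac12\lambda^{-J}l\tau\quad\text{in }B_{\rho_J}(y).
$$
\end{lemma}

\begin{proof}
Let $y=0$, $l_k=\lambda^{-k}l$, $\delta_k=\rho_{k+1}-\rho_k$ and $t_{k+1}=t_k+2\lambda\delta_k^2/a_k$. Since $t_J\le t_0+\tau/2$, it suffices to prove that
\begin{equation}\label{eq:chain}
Z_\sigma(x,t)\ge l_k(t-t_k)\quad\text{for }|x|\le\rho_k,\ t_0\le t\le t_0+\tau.
\end{equation}
For $k=0$ this holds because $Z_\sigma$ is nondecreasing in $t$. Suppose that it holds for some $k<J$. In the annulus $\rho_k<|x|<\rho':=\rho_k+2\delta_k$ consider
$$
h(x):=\frac{|x|^{-\nu}-(\rho')^{-\nu}}{\rho_k^{-\nu}-(\rho')^{-\nu}},\qquad
q(x):=\tfrac12\beta(l_k)\big(4\delta_k^2-(|x|-\rho_k)^2\big).
$$
Then $0\le h\le1$, $\Delta h\ge0$, $0\le q\le2\delta_k^2\beta(l_k)$ and $-\Delta q\ge\beta(l_k)$. On $|x|\le\rho_{k+1}$ we have $h\ge\frac123^{-\nu-1}$ if $\delta_k\le\rho_k$, and $h\ge(1-(2/3)^\nu)L^{-\nu}$ otherwise. So $h\ge1/\lambda$ there, for a suitable $c_\nu$.

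For $t\ge t_k$, the function $V:=l_k(t-t_k)h-q$ satisfies $\partial_tV\le l_k\le\varphi(\Delta V)$. It lies below $Z_\sigma$ on the parabolic boundary. By \eqref{eq:Z} and Lemma~\ref{lem:comparison},
$$
Z_\sigma\ge l_{k+1}(t-t_k)-2\delta_k^2\beta(l_k)=l_{k+1}(t-t_{k+1})
$$
for $\rho_k\le|x|\le\rho_{k+1}$ and $t\ge t_k$. In the remaining cases, \eqref{eq:chain} for $k+1$ follows from the induction hypothesis and $Z_\sigma\ge0$.
\end{proof}

The first consequence is a Harnack inequality for the pressure.

\begin{lemma}\label{lem:harnack}
Suppose that $\sigma\le t_0<T-\tau$ and $Z_\sigma(\cdot,t_0)\ge l\tau$ in $B_R(y)$. Then, with $c=c(n)$,
$$
\Pi(l)\le\Pi(cM)+\frac{cR^2}\tau,\quad\text{where }M:=\max\Big\{1,\frac2\tau\inf_{B_{5R}(y)}Z_\sigma(\cdot,t_0+\tau)\Big\}.
$$
\end{lemma}

\begin{proof}
We may assume that $l>1$. Take $\nu=n$, $L=5$ and $\theta=\tau/(16\lambda R)$. Define $\rho_0=R$ and $\rho_{k+1}=\min\{5R,\rho_k+\theta a_k\}$. Let $J\ge1$ be the first index with $\rho_J=5R$ or $\lambda^{-J}l\le1$. We have $\sum_{k<J}(\rho_{k+1}-\rho_k)^2/a_k\le4R\theta$, so Lemma~\ref{lem:chain} applies. In both cases $\lambda^{-J}l\le M$. Since $\rho_{J-1}<5R$, we also have $\sum_{k<J-1}a_k\le4R/\theta$. The claim follows from \eqref{eq:Pi-sum} with $J-1$ in place of $J$.
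\end{proof}

Under \eqref{eq:two-sided}, mass produces a pointwise lower bound. We write $\alpha(s):=\varphi(s)/s$.

\begin{lemma}\label{lem:spreading}
Assume \eqref{eq:two-sided}. There exist $c_1\ge1\ge c_2>0$, depending on $n,m_1,m_2$, with the following property. If $\kappa\ge c_1$ and $\int_{B_\rho(y)}u(\sigma)\d x\ge\kappa\rho^n$, then
$$
Z_\sigma(\cdot,t)\ge c_2\kappa\rho^2\quad\text{in }B_\rho(y),\ \text{ for }\ \sigma+\frac{c_1\rho^2}{\alpha(\kappa)}\le t<T.
$$
\end{lemma}

\begin{proof}
Let $y=0$. Choose $0\le v\le u(\sigma)\chi_{B_\rho}$ with integral $\kappa\rho^n$. Let $g$ solve the heat equation in $B_{2\rho}$ with initial values $v$ and zero boundary values. The Dirichlet heat kernel is bounded above by the Gaussian and is positive in the interior. Thus
$$
g(\cdot,\theta)\le\kappa\rho^n\theta^{-n/2},\qquad\int_0^{\rho^2}g(\cdot,\theta)\d\theta\ge4\eps\kappa\rho^2\ \text{ in }B_\rho,
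$$
for some $\eps=\eps(n)\in(0,\frac12)$. We take $c_1\ge1/\eps$. By \eqref{eq:two-sided}, $b:=n(1-m_1)/2<1$. By \eqref{eq:powers}, for $0<\theta\le\rho^2$,
$$
\alpha\big(g(\cdot,\theta)+\eps\kappa\big)\ge c^{-1}\alpha(\kappa)(\theta/\rho^2)^b.
$$
Let $\theta(t)$ be the solution to $\theta'=c^{-1}\alpha(\kappa)(\theta/\rho^2)^b$ with $\theta(\sigma)=0$ that is positive for $t>\sigma$. It reaches $\rho^2$ at a time $t_1\le\sigma+c_1\rho^2/\alpha(\kappa)$, if $c_1$ is large. For $\sigma\le t\le t_1$, put
$$
V(x,t):=\int_0^{\theta(t)}g(x,r)\d r+\frac{\eps\kappa}{2n}\big(|x|^2-4\rho^2\big).
$$
Then $\Delta V+u(\sigma)\ge g+\eps\kappa$ and $\partial_tV=\theta'g\le\varphi(g+\eps\kappa)$, where $g=g(x,\theta(t))$. Moreover, $V\le0$ on the parabolic boundary. Hence $Z_\sigma\ge V$ by \eqref{eq:Z} and Lemma~\ref{lem:comparison}, and $V(\cdot,t_1)\ge2\eps\kappa\rho^2$ in $B_\rho$.
\end{proof}

\section{Uniqueness}

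In view of Proposition~\ref{prop:trace}, it remains to prove the second assertion of Theorem~\ref{thm:unique}. Let $u$ and $\hat u$ be solutions with the same trace, and let $Z$ and $\hat Z$ be their primitives. Fix $T'<T''<T$ and $\eps\in(0,1]$ with $(1+\eps)T'+\eps<T$. We define
$$
W(x,t):=Z(x,t)-\hat Z\big(x,(1+\eps)t+\eps\big)-\eps t.
$$
The trace cancels in $\Delta W=u(t)-\hat u((1+\eps)t+\eps)$. Therefore $W$ is of class $\W$ in a neighborhood of $\R^n\times(0,T']$. By Lemma~\ref{lem:difference},
\begin{equation}\label{eq:W}
\partial_tW\le K\varphi_o(\Delta W)\quad\text{a.e.}
\end{equation}
Our aim is to show that $W\le0$.

\subsection{Behavior near the initial time}
The functions $X_\sigma:=Z(\cdot,\sigma)-\hat Z(\cdot,\eps)$ are continuous, nondecreasing in $\sigma$, and satisfy $\Delta X_\sigma\ge-\hat u(\eps)$. For $|x|\le R$ and $r<1$, the mean value inequality gives
$$
X_\sigma(x)\le\frac1{|B_r|}\int_{B_{R+1}}Z(y,\sigma)\d y+r^2\|\hat u(\eps)\|_{L^\infty(B_{R+1})}.
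$$
We let $\sigma\downarrow0$ and then $r\downarrow0$. Since $W(\cdot,\sigma)\le X_\sigma$, we obtain
\begin{equation}\label{eq:initial}
\limsup_{\sigma\downarrow0}\,\sup_{B_R}W(\cdot,\sigma)\le\limsup_{\sigma\downarrow0}\,\sup_{B_R}X_\sigma\le0\quad\text{for every }R>0.
\end{equation}
In addition, for $0<\sigma<T'$,
\begin{equation}\label{eq:W-by-Z}
W(x,t)\le X_\sigma(x)+Z_\sigma(x,T')\quad\text{for all }x\in\R^n,\ 0<t\le T'.
\end{equation}
We call $t_o\in[0,T')$ \emph{good} if $t_o=0$ or $W(\cdot,t_o)\le0$.

\subsection{Growth estimate by reflection}
\begin{lemma}\label{lem:growth}
There exist $\tau_1>0$, $C_1\ge1$ and a locally bounded $f\colon\R^n\to[1,\infty)$ with $P(f(x))\le C_1(1+|x|^2)$ such that for every good $t_o$,
$$
W(x,t)\le C_1\varphi(f(x))\quad\text{for }x\in\R^n,\ t_o<t\le t_1:=\min\{t_o+\tau_1,T'\}.
$$
\end{lemma}

\begin{proof}
Let $R\ge1$. We cover $\partial B_{4R}$ by $N=N(n)$ closed balls $E_i$ of radius $R$ with centers on $\partial B_{4R}$. Choose $\Lambda$ such that $K\varphi_o(Nd)\le\Lambda\varphi_o(d)$ for all $d\in\R$, and put $\tau_1:=(T''-T')/\Lambda$. By \eqref{eq:initial} there exists $\sigma\in(0,T')$, depending on $R$, with $X_\sigma\le1$ in $\overline B_{4R}$. For $t_o\le t\le t_1$ define
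$$
U(x,t):=Z_\sigma\big(x,T'+\Lambda(t-t_o)\big)+\Lambda(t-t_o).
$$
From \eqref{eq:Z} and \eqref{eq:W-by-Z} we get
\begin{equation}\label{eq:U}
U\ge0,\qquad\partial_tU\ge\Lambda\varphi_o(\Delta U),\qquad W\le1+U\ \text{ for }|x|\le4R.
\end{equation}
Next, set
$$
\Sigma_i(x):=\{y:|y-z|\le|x-z|\text{ for all }z\in E_i\},\qquad U_i(x,t):=\min_{y\in\Sigma_i(x)}U(y,t).
$$
The sets $\Sigma_i(x)$ are compact and contain $x$, and $U_i$ is nonnegative and lower semicontinuous. If $x\in E_i$, then $\Sigma_i(x)=\{x\}$. If $x\in B_R$, then $\Sigma_i(x)\supset E_i$, because $|x-z|\ge2R\ge|y-z|$ for $y,z\in E_i$. We claim that
\begin{equation}\label{eq:reflection}
W\le1+\sum_{i=1}^NU_i\quad\text{in }\overline B_{4R}\times(t_o,t_1].
\end{equation}

Let $t_o'=t_o$ if $t_o>0$. If $t_o=0$, let $t_o'\in(0,\min\{\sigma,t_1\})$ be arbitrary. Inequality \eqref{eq:reflection} holds on the parabolic boundary of $B_{4R}\times(t_o',t_1)$. On the lateral part this follows from \eqref{eq:U}, since each of its points lies over some $E_i$, where $U_i=U$. So it suffices to show that, for $\eta>0$, the upper semicontinuous function
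$$
V:=W-\sum_{i=1}^NU_i+\eta(|x|^2-t)
$$
attains its maximum over the closed cylinder on the parabolic boundary.

Suppose that the maximum is attained at $(x_*,t_*)$ with $|x_*|<4R$ and $t_*>t_o'$. Choose $y_i\in\Sigma_i(x_*)$ with $U_i(x_*,t_*)=U(y_i,t_*)$. If $y_i=x_*$, let $\mathcal R_i$ be the identity. Otherwise, let $\mathcal R_i$ be the reflection in the hyperplane that bisects the segment from $x_*$ to $y_i$. In this case $E_i$ lies in the closed half-space containing $y_i$, and points near $x_*$ lie in the opposite half-space. In both cases $\mathcal R_ix\in\Sigma_i(x)$ for $x$ near $x_*$. Writing $\widetilde U_i(x,t):=U(\mathcal R_ix,t)$, we conclude that
$$
\widetilde V:=W-\sum_{i=1}^N\widetilde U_i+\eta(|x|^2-t)
$$
lies below $V$ near $(x_*,t_*)$, with equality at this point.

The function $\widetilde V$ is of class $\W$. Where $\Delta W\ge\sum_i\Delta\widetilde U_i$, we have $\Delta\widetilde V\ge2n\eta$. At almost every other point, \eqref{eq:W} and \eqref{eq:U} give
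$$
\partial_tW\le K\varphi_o\Big(N\max_i\Delta\widetilde U_i\Big)\le\Lambda\max_i\varphi_o(\Delta\widetilde U_i)\le\sum_{i=1}^N\partial_t\widetilde U_i,
$$
so that $\partial_t\widetilde V\le-\eta$. This contradicts Lemma~\ref{lem:nomax} and proves \eqref{eq:reflection}. In particular,
\begin{equation}\label{eq:sup-inf}
W\le1+NT+NH_R\ \text{ in }B_R\times(t_o,t_1],\qquad H_R:=\max_i\min_{E_i}Z_\sigma(\cdot,T'').
\end{equation}

If $\varphi$ is bounded, then $H_R\le T\sup\varphi$ and we take $f\equiv1$. Otherwise, let $\tau=(T-T'')/2$ and $l=H_R/\tau$. We apply Lemma~\ref{lem:harnack} in a ball $E_i$ that realizes $H_R$. The concentric ball of radius $5R$ contains $B_1$, and
$$
\inf_{B_1}Z_\sigma(\cdot,T''+\tau)\le\frac1{|B_1|}\int_{B_1}Z(x,T''+\tau)\d x.
$$
The right-hand side is independent of $\sigma$ and $R$. Hence $\Pi(l)\le CR^2$. Let $s_R=\beta(l)$ if $l>1$, and $s_R=1$ otherwise. Then $P(s_R)\le CR^2$, and \eqref{eq:sup-inf} gives $W\le C\varphi(s_R)$ in $B_R\times(t_o,t_1]$. Neither $s_R$ nor $C$ depends on $t_o$. We finally put $f(x):=s_R$, where $R$ is the smallest integer larger than $|x|$.
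\end{proof}

\subsection{Conclusion of the proof}
Fix $x_o\in\R^n$. We apply Proposition~\ref{prop:barrier} to $f(x_o+\cdot)$ with $A=2C_1$, and with $\max\{K,AC_1\}$ in place of $K$. This gives a barrier $\Psi$ on a time interval of length $\tau_2$, and $\tau_2$ does not depend on $x_o$. Let $t_o$ be good and $t_2:=\min\{t_o+\tau_1,t_o+\tau_2,T'\}$. By Lemma~\ref{lem:growth} and property (3) of the barrier,
$$
W(x_o+x,t)\le\Psi(x,t-t_o)\quad\text{for }t_o<t\le t_2\text{ and large }|x|.
$$
By \eqref{eq:W}, property (2) and Lemma~\ref{lem:comparison}, this inequality extends to all $x$. If $t_o=0$, we start the comparison at a small positive time and use \eqref{eq:initial}. Taking $x=0$, we find that $W(x_o,t)\le0$ for $t_o<t\le t_2$.

Since $x_o$ was arbitrary, finitely many such steps give $W\le0$ in $\R^n\times(0,T']$. Letting $\eps\downarrow0$ and $T'\uparrow T$ yields $Z\le\hat Z$. By symmetry $Z=\hat Z$, and therefore $u=\mu+\Delta Z=\hat u$. This proves Theorem~\ref{thm:unique}.

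\section{Characterization of the initial traces}\label{sec:traces}

We now assume \eqref{eq:two-sided}, which implies \eqref{eq:H}. By Theorem~\ref{thm:unique}, solutions with a given trace agree on their common strip, so that $T^*$ is well defined. We prove the two bounds in Theorem~\ref{thm:traces} separately.

\subsection{Necessity of the growth condition}
Let $u$ be a solution in $\R^n_T$ with trace $\mu$. We show that $\G(\mu)\le c/T$.

By \eqref{eq:two-sided} we have $(n-2)_+(1/m_1-1)<2$. Hence we can fix $\nu>(n-2)_+$ and $\gamma\in(1,2)$ with $\nu(1/m_1-1)<\gamma$. We then fix $L\ge2$ so large that $\lambda=c_\nu L^\nu$ satisfies $\lambda^{1/m_1-1}\le L^\gamma$. By \eqref{eq:powers},
\begin{equation}\label{eq:a}
a(l')\le(l/l')^{1/m_1-1}a(l)\quad\text{for }1<l'\le l.
\end{equation}
Put $\tau:=T/4$ and $M_o:=|B_1|^{-1}\int_{B_1}Z(x,3\tau)\d x$. For large $R\ge1$, let
$$
\kappa_R:=\frac{\mu(B_R)}{R^n},\qquad\kappa:=\frac{\kappa_R}{2\cdot3^n},\qquad l:=\frac{c_2}{c_1}\varphi(\kappa),
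$$
with $c_1,c_2$ from Lemma~\ref{lem:spreading}. We may assume that $\kappa\ge c_1$ and $l>1$, since otherwise $P(\kappa_R)\le c$. Choose $\sigma<\tau$ such that $\int_{B_R}u(\sigma)\d x\ge\frac12\mu(B_R)$.

If $\alpha(\kappa)\tau\ge c_1R^2$, Lemma~\ref{lem:spreading} in $B_R$ gives $c_2\kappa R^2\le M_o$. This is impossible for large $R$. Therefore
$$
\rho_0:=\big(\alpha(\kappa)\tau/c_1\big)^{1/2}<R.
$$
The ball $B_R$ can be covered by at most $(3R/\rho_0)^n$ balls of radius $\rho_0$ centered in $B_R$. In one of them, say $B_{\rho_0}(y)$, the mass of $u(\sigma)$ is at least $\kappa\rho_0^n$. Lemma~\ref{lem:spreading} now yields
$$
Z_\sigma(\cdot,2\tau)\ge c_2\kappa\rho_0^2=l\tau\quad\text{in }B_{\rho_0}(y).
$$

Let $a_k=a(\lambda^{-k}l)$. By \eqref{eq:a}, $a_0\le c\alpha(\kappa)\le c\rho_0^2/\tau$. For a small $\eps_1=\eps_1(n,m_1,m_2)$ define
$$
\theta:=\eps_1\tau R^{\gamma-2},\qquad\rho_{k+1}^\gamma:=\rho_k^\gamma+\theta a_k.
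$$
Let $J\ge1$ be the first index with $\rho_J\ge2R$ or $\lambda^{-J}l\le1$. We claim that
\begin{equation}\label{eq:ratio}
\theta a_k\le(L^\gamma-1)\rho_k^\gamma\quad\text{for }k<J.
\end{equation}
For $k=0$ this holds for small $\eps_1$, because $\theta a_0\le c\eps_1\rho_0^\gamma$. If it holds for $k$ and $k+1<J$, then by \eqref{eq:a}
$$
\theta a_{k+1}\le L^\gamma\theta a_k\le(L^\gamma-1)(\theta a_k+\rho_k^\gamma)=(L^\gamma-1)\rho_{k+1}^\gamma.
$$
This proves \eqref{eq:ratio}. It follows that $\rho_{k+1}\le L\rho_k$ for $k<J$, and that $\rho_J\le2LR$. Since $\theta a_k\ge\rho_{k+1}^{\gamma-1}(\rho_{k+1}-\rho_k)$, we obtain
$$
\sum_{k<J}\frac{(\rho_{k+1}-\rho_k)^2}{a_k}\le\theta\int_0^{2LR}r^{1-\gamma}\d r\le c\eps_1\tau,
\qquad
\sum_{k<J}a_k\le\frac{(2LR)^\gamma}\theta.
$$
We fix $\eps_1$ so small that Lemma~\ref{lem:chain} applies. If $\rho_J\ge2R$, then $B_{\rho_J}(y)\supset B_1$. So in both cases $\lambda^{-J}l\le\max\{1,2M_o/\tau\}$. By \eqref{eq:Pi-sum}, $\Pi(l)\le C+cR^2/T$ with $C$ independent of $R$. Finally, $\varphi(\kappa_R)\le cl$, and hence
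$$
P(\kappa_R)\le\Pi(l)+\frac{\varphi(\kappa_R)}{\beta(l)}\le\Pi(l)+ca_0\le C+\frac{cR^2}T.
$$
This shows that $\G(\mu)\le c/T$.

\subsection{Sufficiency of the growth condition}
Let $\G(\mu)<A<\infty$. We construct a solution with trace $\mu$ up to a time $\tau=1/(cA)$.

\emph{Step 1: Approximation.} Let $\mu_k$ be the mollification of $\mu|_{B_k}$ at scale $1/k$. With a mollifier $\eta_k$ supported in $(0,1/k)$, put
$$
\varphi_k(s):=\int\varphi(e^rs)\eta_k(r)\d r+\frac s{k(1+s)}.
$$
Then $\varphi_k$ is smooth with $\varphi_k'>0$ on $(0,\infty)$, and $\varphi_k\to\varphi$ locally uniformly. Moreover, $\varphi_k\le c(1+\varphi_o)$, and $\varphi_k'$ is comparable to $\alpha$ on $[1,\infty)$, uniformly in $k$. By the classical theory \cite{LSU}, there is a bounded smooth solution $u_k\ge1/k$ to $\partial_tu_k=\Delta\varphi_k(u_k)$ with initial values $\mu_k+1/k$. We write $Z^k:=\int_0^t\varphi_k(u_k)\d t'$.

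\emph{Step 2: Local mass bound.} Let $\chi_r:=\chi_{B_r}/|B_r|$ and $\Gamma_r:=E-E*\chi_r$, where $E$ is the fundamental solution of $-\Delta$. Then $\Gamma_r$ is nonnegative, integrable and supported in $\overline B_r$, and $\Delta\Gamma_r=\chi_r-\delta_0$. Denote by $\mu_{k,0}$ the restriction of $\mu_k$ to $B_2$, and by $\mu_{k,j}$, $j\ge1$, its restriction to $B_{2^{j+1}}\setminus B_{2^j}$. We set
$$
V_k:=\sum_{j\ge0}\Gamma_{2^{j-1}}*\mu_{k,j},\qquad g_k:=\sum_{j\ge0}\chi_{2^{j-1}}*\mu_{k,j}.
$$
The functions $V_k$ are nonnegative and bounded in $L^1_{\rm loc}$ uniformly in $k$, and $\Delta V_k=g_k-\mu_k$. At most four terms of $g_k$ are nonzero at any point, and
$$
g_k(x)\le f(x):=c\,(1+|x|)^{-n}\mu\big(B_{5(1+|x|)}\big).
$$
By \eqref{eq:P-doubling}, $\limsup_{|x|\to\infty}|x|^{-2}P(f(x))<cA$. The function $X:=Z^k-V_k$ satisfies $u_k=\Delta X+g_k+1/k$. Consequently,
$$
\partial_tX\le c_3\big(1+\varphi(f)+\varphi_o(\Delta X)\big).
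$$
Let $\Psi$ and $\tau=1/(cA)$ be given by Proposition~\ref{prop:barrier} with $K=2c_3$. By properties (2) and (3), $\Psi+Ct$ satisfies the reverse inequality for some $C$ independent of $k$. Furthermore, $X$ is bounded above for $t\le\tau$, and $X(\cdot,0)\le0$. Comparison in large balls gives $Z^k\le V_k+\Psi+Ct$. For $\zeta\in C_c^\infty(\R^n)$ we have
\begin{equation}\label{eq:mass}
\int u_k(t)\zeta\d x=\int\big(\mu_k+\tfrac1k\big)\zeta\d x+\int Z^k(t)\Delta\zeta\d x.
\end{equation}
So for every $R$ there is $M$ such that $\int_{B_{R+1}}u_k(t)\d x\le M$ for all $k$ and all $t\le\tau$.

\emph{Step 3: Local boundedness.} We claim that there is $C=C(M)$ such that for $\kappa\ge C$,
\begin{equation}\label{eq:smoothing}
u_k(x,t)<\kappa\quad\text{if }x\in B_R\text{ and }t(\kappa):=\frac{C\kappa^{-2/n}}{\alpha(\kappa)}<t\le\tau.
\end{equation}
Suppose that $u_k(x,t)\ge\kappa\ge2$, and that $u_k\le2\kappa$ in a cylinder
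$$
Q=B_r(x)\times\big(t-r^2/\alpha(\kappa),t\big]\subset B_{R+1}\times(0,\tau].
$$
Then $v:=(u_k-\kappa/2)_+$ is a weak subsolution in $Q$ to a linear equation in divergence form whose coefficient is comparable to $\alpha(\kappa)$. By Moser's estimate \cite{Mos}, $v(x,t)^2$ is at most $c$ times the mean value of $v^2$ over $Q$. Since $v\le2\kappa$, this gives $\kappa\le cMr^{-n}$.

Hence, for $r=(2cM/\kappa)^{1/n}$, the cylinder $Q$ must contain a point where $u_k>2\kappa$. We repeat the argument at that point with $2\kappa$ in place of $\kappa$, and so on. The radii add up to at most $C\kappa^{-1/n}$, which is less than $1$ for large $\kappa$. By \eqref{eq:powers} and $m_1>1-2/n$, the heights of the cylinders add up to at most $t(\kappa)$. If \eqref{eq:smoothing} failed, the process would stay in $B_{R+1}\times(0,\tau]$ and continue indefinitely. This contradicts the boundedness of $u_k$.

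Note that $t(\kappa)\to0$ as $\kappa\to\infty$. On the set $\{2^j\kappa\le u_k<2^{j+1}\kappa\}\cap(B_R\times(0,\tau])$ we have $\varphi_k(u_k)\le c\alpha(2^j\kappa)u_k$ and $t\le t(2^j\kappa)$. Summing over $j\ge0$, we find that
\begin{equation}\label{eq:equi}
\int_{B_R}Z^k(x,t)\d x\le C\varphi(\kappa)t+C\kappa^{-2/n}\quad\text{for all }\kappa\ge C.
\end{equation}

\emph{Step 4: Passage to the limit.} By \eqref{eq:smoothing}, along a subsequence $u_k\to u$ and $w_k:=\varphi_k(u_k)\to w$ weakly$*$ in $L^\infty_{\rm loc}(\R^n_\tau)$, and $\partial_tu=\Delta w$. Testing with $w_k\zeta^2$ bounds $\nabla w_k$ locally in $L^2$, and hence $\partial_tu_k$ locally in $L^2(H^{-1})$. By the Aubin--Lions lemma, $u_k\to u$ locally in $L^2(H^{-1})$. Thus $u_kw_k\to uw$ in distributions.

For every $b>0$, the inequality $(u_k-b)(w_k-\varphi_k(b))\ge0$ therefore passes to the limit. Since $\varphi$ is continuous and $w\ge0$, this forces $w=\varphi(u)$. Finally, \eqref{eq:equi} shows that the last term in \eqref{eq:mass} tends to zero as $t\downarrow0$, uniformly in $k$. So $u$ has initial trace $\mu$. Letting $A\downarrow\G(\mu)$ completes the proof of Theorem~\ref{thm:traces}.

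\section{An example of nonuniqueness}

It suffices to prove Theorem~\ref{thm:example} for $n=1$, since we can add dummy variables. Let $T:=(\log2)/13$ and $b_j:=b^{3^j}$ for $j\ge0$, where $b>4$ is a large number. Thus $b_{j+1}=b_j^3$.

\subsection{The nonlinearity}
Put $b_j':=b_j-1/b_j$. Choose $F\in C^\infty([0,\infty))$ with $F'>0$ such that $F(y)=y$ on $[0,b_0]$ and
$$
F(b_j)=b_j,\qquad F(b_{j+1}')\le b_j+1/b_{j+1}\quad\text{for }j\ge0.
$$
Let $w$ solve $w''(y)=yF'(y)$ with $w(0)=0$ and $w'(0)=1$. We define $\varphi:=w\circ F^{-1}$. This function is smooth with $\varphi'>0$, and $\varphi(s)=s+s^3/6$ for $s\le b_0$.

We have $w'\le2b_j^2$ on $[0,b_{j+1}']$, and $w'\le2b_{j+1}^2$ on $[b_{j+1}',b_{j+1}]$. Hence $w(b_{j+1})\le3b_j^5$. For $j\ge1$ we also have
$$
w'(b_j)\ge b_j'(b_j-b_{j-1}-1)\ge\tfrac34b_j^2,
$$
and so $w(b_{j+1}')\ge\frac12b_j^5$. With $l_j:=\frac12b_j^{5/3}$, this means that
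\begin{equation}\label{eq:steps}
\varphi(b_j)\le6l_j\quad\text{and}\quad\varphi(b_j+1/b_{j+1})\ge l_{j+1}\qquad\text{for }j\ge1.
\end{equation}
Moreover, $\varphi(s)\le3s^5$ for $s\ge b_0$.

Let $\langle x\rangle=1+x^2/4$ for $|x|\le2$, and $\langle x\rangle=|x|$ otherwise. Put $y=e^{13t}\langle x\rangle$ and $\bar u:=F(y)$. For $t\le T$ we have $y_x^2\le4$. Also, $y_{xx}$ vanishes for $|x|>2$, while for $|x|<2$ we have $y_{xx}\le1$, $1\le y\le4$ and $w'(y)\le9$. Therefore
$$
\partial_x^2\varphi(\bar u)=w''y_x^2+w'y_{xx}\le13\,yF'(y)=\partial_t\bar u,
$$
so that $\bar u$ is a supersolution.

\subsection{Construction of two solutions}
Let $g_j:=5b_j^{5/6}$. We define $u_o(x)=b_j$ for $b_j+g_j\le|x|\le b_{j+1}$, $j\ge1$, and $u_o=0$ elsewhere. Then $u_o\le\bar u(\cdot,0)$.

For $k\ge1$, let $u_k$ and $\hat u_k$ be the bounded weak solutions in $(-b_{k+1},b_{k+1})\times(0,T]$ with initial values $u_o$ and with the constant boundary values $0$ and $b_{k+1}$, respectively. These problems are uniformly parabolic, and both solutions lie between $0$ and $\bar u$. By interior estimates \cite{LSU}, subsequences converge locally uniformly in $\R\times(0,T]$ to smooth solutions $u$ and $\hat u$. The bound by $\bar u$ is locally uniform up to $t=0$, so both limits have initial trace $u_o\d x$.

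The primitives $Z^k$ and $\hat Z^k$ of $\varphi(u_k)$ and $\varphi(\hat u_k)$ vanish at $t=0$ and solve
\begin{equation}\label{eq:Zex}
\partial_tZ=\varphi(\partial_x^2Z+u_o).
\end{equation}
We show that their limits differ at the point $(b_1,T)$.

\emph{An upper bound for $Z^k$.} Choose an even $C^{1,1}$ function $h$, nondecreasing in $|x|$, with $h=1$ for $|x|\le b_1$ and $h=6l_j$ for $b_j+g_j\le|x|\le b_{j+1}$. Using two parabolas in each gap, we can arrange that $|h''|\le24l_j/g_j^2<\frac12$ there. In the gaps and for $|x|\le b_1$, we have $\varphi(th''+u_o)\le\varphi(\frac12)\le h$. On the plateaus the inequality $\varphi(th''+u_o)\le h$ follows from \eqref{eq:steps}. Thus $th(x)$ is a supersolution to \eqref{eq:Zex}, and Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:upper}
Z^k(b_1,T)\le T.
\end{equation}

\emph{A lower bound for $\hat Z^k$.} Let $1\le j\le k$ and $\theta\in[0,T)$. Suppose that $\hat Z^k(b_{j+1},t)\ge l_{j+1}(t-\theta)$ for all $t\le T$. On $I:=(b_j-g_j,b_{j+1})$, let $\ell$ be the affine function with endpoint values $0$ and $l_{j+1}$. Let $q$ solve
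$$
-q''=b_j+1/b_{j+1}-u_o\ge0\ \text{ in }I,\qquad q(b_j-g_j)=0,\quad q'(b_{j+1})=0.
$$
Then $0\le q'\le2g_jb_j+1\le3g_jb_j$. By \eqref{eq:steps}, the function $(t-\theta)\ell-q$ is a subsolution to \eqref{eq:Zex}. It lies below $\hat Z^k$ on the parabolic boundary of $I\times(\theta,T)$, and hence in the whole rectangle. At $x=b_j$ we have
$$
\ell(b_j)\ge\frac{l_{j+1}g_j}{b_{j+1}}=\tfrac12b_j^2g_j\ge l_j,\qquad
\frac{q(b_j)}{\ell(b_j)}\le\frac{6g_j}{b_j}=30\,b_j^{-1/6}.
$$
Since $\hat Z^k\ge0$, it follows that
$$
\hat Z^k(b_j,t)\ge l_j\big(t-\theta-30\,b_j^{-1/6}\big)\quad\text{for all }t\le T.
$$
For $j=k$ the assumption holds with $\theta=0$, because $\varphi(b_{k+1})\ge l_{k+1}$. We take $b$ so large that $30\sum_{j\ge1}b_j^{-1/6}\le T/2$ and $l_1\ge4$. Induction from $j=k$ down to $j=1$ then yields
\begin{equation}\label{eq:lower}
\hat Z^k(b_1,T)\ge2T.
\end{equation}
By dominated convergence, \eqref{eq:upper} and \eqref{eq:lower} persist in the limit. Hence $u\ne\hat u$, which proves Theorem~\ref{thm:example}.

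\appendix
\section{Rescaling argument}\label{app}

If \eqref{eq:H} holds, there are $\lambda>1$ and $s_o\ge1$ such that $0<\varphi(\lambda s)\le2\varphi(s)$ for $s\ge s_o$. By iteration, $\varphi(2s)\le D\varphi(s)$ for $s\ge s_o$. Under \eqref{eq:two-sided} we take $s_o\ge1$ from that condition. Put $\omega:=\varphi(s_o)/s_o$ and
$$
\tilde u(x,t):=\frac{u(x,t/\omega)}{s_o},\qquad\tilde\varphi(s):=\frac{\varphi(s_os)}{\varphi(s_o)}.
$$
Then $\tilde u$ solves \eqref{eq:pde} with $\tilde\varphi$ up to the time $\widetilde T=\omega T$, and $\tilde\varphi$ satisfies \eqref{eq:doubling}. Condition \eqref{eq:H} and the exponents in \eqref{eq:two-sided} are unchanged. The new trace is $\tilde\mu=\mu/s_o$, and the new pressure is $\widetilde P(s)=\omega^{-1}(P(s_os)-P(s_o))_+$. Hence $\widetilde T\,\widetilde\G(\tilde\mu)=T\,\G(\mu)$, so the statements of Theorems~\ref{thm:unique} and~\ref{thm:traces} are invariant.

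\end{document}
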